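\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}

\title{Land Overvaluation Path by Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Land Overvaluation Theorem of Hirano and Toda says that land is priced above the present value of its rents when labor productivity outgrows land productivity and the elasticity of substitution exceeds one. We prove it with a telescoping sum. On almost every path, the realized discounted rents add up to less than the land price, so their expectation does too. The proof uses no auxiliary lemma, infinite product, change of measure, or convergence theorem for expectations. It requires the series in the growth condition only to converge almost surely, not to have a finite mean.
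\end{abstract}

\section{Introduction}

Over the course of development, land-intensive sectors account for less and less of output, while real estate continues to make up much of household wealth. \citet{HT} connect these two facts in an overlapping generations (OLG) model with aggregate risk. Let $a_t$ be the ratio of labor productivity to land productivity, and let $\sigma>1$ bound the elasticity of substitution from below when that ratio is high. Their Land Overvaluation Theorem states that if
\begin{equation}
    \E_0\sum_{t=1}^\infty a_t^{1/\sigma-1}<\infty, \label{eq:mean}
\end{equation}
then the land price $P_t$ exceeds the present value of the rents $r_{t+1},r_{t+2},\dotsc$.

This paper gives a short proof. The idea is to compare the price with the rents on each path separately, and to take an expectation only in the last line. With logarithmic utility, the state price deflator $\pi_t$ satisfies
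\begin{equation*}
    \pi_sr_s=\pi_{s-1}P_{s-1}-\pi_sP_s
\end{equation*}
in every state. Each discounted rent is thus a withdrawal from the discounted price, and overvaluation means that the withdrawals never use it up. Unbalanced growth makes the rent yields $r_s/P_s$ summable, so on a given path the yields after some date $N$ add up to less than one. The rents up to $N$ withdraw exactly $\pi_tP_t-\pi_NP_N$ from $\pi_tP_t$, and all later rents together withdraw less than $\pi_NP_N$. Something is therefore left over. Appendix \ref{subsec:proof_main} contains the complete proof.

Working path by path has three advantages. First, it removes the intermediate results of the original proof, which bounds the fundamental value $V_t$ by a conditional expectation, argues that $V_t/P_t\to0$, and iterates the pricing equation to return to date $t$. Second, it gives a stronger theorem: the expectation in \eqref{eq:mean} can be deleted, and the conclusion holds for realized rents as well as expected rents. Third, it avoids a step of the original proof that can fail under the stated hypotheses (\S\ref{subsec:last}).

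\section{Related literature}

The model and the theorem are due to \citet{HT}, whose results we cite by their numbers in the arXiv version. We reuse two of their observations: a power bound on relative factor prices (their Lemma A.2) and the fact that the discounted land price falls over time (the discount factor bound in the proof of their Lemma A.3). Both are derived again below. They use the second observation inside a conditional expectation, whereas we use it on a single path, starting from a date that depends on the path.

The link between bubbles and summable dividend yields is due to \citet{Montrucchio}. His Proposition 7 shows that, without aggregate risk, an asset with a positive price has a bubble exactly when its yields are summable. \citet[Lemma 2.1 and \S3]{HTJPE} prove this by estimating the product of gross yields, and apply it to deterministic versions of the present economy. Under aggregate risk, \citet[\S2]{HKT} use such a product in a model with two regimes. The preprint \citet[Appendix C]{AI} obtains a stochastic criterion by turning the pricing equation into a probability kernel and iterating it: yields must be summable with positive probability under the induced measure. Our Theorem \ref{thm:main} could also be derived from a criterion of that kind together with the power bound, and we regard Proposition \ref{prop:iff}(i) as its logarithmic case. The proof given here needs neither the kernel nor the product, and it never iterates conditional expectations.

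The two remaining ingredients are classical. A logarithmic investor discounts by the reciprocal of the return on the optimal portfolio; see \citet{Long}. Comparing a convergent series with its own tails is the device behind the Abel--Dini theorem; see \citet[\S39]{Knopp}. Our contribution is to combine these ingredients into a direct proof. We invoke none of the results mentioned in this section.

\section{Fundamental value and bubble}

Fix a probability space $(\Omega,\cF,\Pr)$ with a filtration $(\cF_t)_{t\ge0}$, and write $\E_t$ for expectation given $\cF_t$. Land trades at the ex-rent price $P_t>0$ and pays the rent $r_t>0$. Let $m_{t\to t+1}>0$ be the marginal rate of substitution of its holder between dates $t$ and $t+1$, and put $\pi_0=1$ and $\pi_{t+1}=\pi_tm_{t\to t+1}$. As in \citet[\S3]{HT}, the \emph{fundamental value} of land is
\begin{equation}
    V_t:=\frac{1}{\pi_t}\E_t\sum_{s>t}\pi_sr_s, \label{eq:V}
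\end{equation}
and the \emph{bubble} is $P_t-V_t$. Land is \emph{overvalued} if $P_t>V_t$ almost surely for every $t$.

\section{Land Overvaluation Theorem}

\subsection{Model}

We recall the economy of \citet[\S4]{HT}.

\paragraph{Preferences}
Each generation has unit mass and lives for two dates. Generation $t$ supplies one unit of labor when young, earns the wage $w_t$, and buys $x_t$ units of land. It maximizes
\begin{equation}
    (1-\beta)\log c_t^y+\beta\E_t\log c_{t+1}^o,\qquad 0<\beta<1, \label{eq:U}
\end{equation}
subject to $c_t^y=w_t-P_tx_t$ and $c_{t+1}^o=(P_{t+1}+r_{t+1})x_t$. There is one unit of land, owned at date $0$ by the initial old, who consume $P_0+r_0$.

\paragraph{Technologies}
Competitive firms produce from labor $H$ and land $X$.

\begin{asmp}\label{asmp:F}
Output at date $t$ is $F(A_{Ht}H,A_{Xt}X)$. The productivities $A_{Ht},A_{Xt}$ are positive and $\cF_t$-measurable. The function $F:(0,\infty)^2\to(0,\infty)$ is concave, continuously differentiable, and homogeneous of degree one, with partial derivatives $F_H,F_X>0$.
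\end{asmp}

Throughout, $a_t:=A_{Ht}/A_{Xt}$.

\paragraph{Equilibrium}

\begin{defn}
An \emph{equilibrium} is a collection of adapted positive prices $(w_t,r_t,P_t)$ and adapted quantities at which households maximize utility, firms maximize profit, and the markets for labor, land, and goods clear.
\end{defn}

The next statement is Proposition 1 of \citet{HT}, with the discount factor added. All proofs are in Appendix \ref{sec:proofs}.

\begin{prop}\label{prop:eq}
Under Assumption \ref{asmp:F} there is exactly one equilibrium. In it,
\begin{equation}
    w_t=A_{Ht}F_H(A_{Ht},A_{Xt}),\qquad r_t=A_{Xt}F_X(A_{Ht},A_{Xt}),\qquad P_t=\beta w_t, \label{eq:prices}
\end{equation}
and
\begin{equation}
    m_{t\to t+1}=\frac{P_t}{P_{t+1}+r_{t+1}}. \label{eq:m}
\end{equation}
\end{prop}

\subsection{Elasticity of substitution}

Let $\phi(k):=F_X(k,1)/F_H(k,1)$ be the relative price of land services at the input ratio $k$. The elasticity of substitution $\sigma_F$ is defined by
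\begin{equation*}
    \frac{1}{\sigma_F(k,1)}=\frac{k\phi'(k)}{\phi(k)},
\end{equation*}
with the convention $1/\infty=0$. Since marginal products are homogeneous of degree zero, \eqref{eq:prices} gives the rent yield
\begin{equation}
    \frac{r_t}{P_t}=\frac{\phi(a_t)}{\beta a_t}. \label{eq:yield}
\end{equation}

\begin{asmp}\label{asmp:ES}
There are $\sigma\in(1,\infty]$ and $K>0$ such that $\sigma_F(k,1)$ exists and is at least $\sigma$ for all $k\ge K$.
\end{asmp}

\citet{HT} assume $\liminf_{k\to\infty}\sigma_F(k,1)>\sigma>1$, which implies Assumption \ref{asmp:ES} with the same $\sigma$.

\subsection{Unbalanced growth and land overvaluation}

\begin{thm}[Land Overvaluation]\label{thm:main}
Let Assumptions \ref{asmp:F} and \ref{asmp:ES} hold, and suppose that
\begin{equation}
    \sum_{t=1}^\infty a_t^{1/\sigma-1}<\infty\quad\text{almost surely}. \label{eq:path}
\end{equation}
Then in equilibrium, almost surely and for every $t$,
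\begin{equation}
    \sum_{s>t}\pi_sr_s<\pi_tP_t, \label{eq:expost}
\end{equation}
and land is overvalued.
\end{thm}

A nonnegative random variable whose conditional expectation is almost surely finite is itself almost surely finite. Hence \eqref{eq:mean} implies \eqref{eq:path}, and Theorem \ref{thm:main} contains Theorem 1 of \citet{HT} in full.

The same telescoping sum gives a converse and recovers the long-run statement in their Lemma A.4. Neither is needed for Theorem \ref{thm:main}.

\begin{prop}\label{prop:iff}
Let Assumption \ref{asmp:F} hold, and let $\Omega^*$ be the event $\sum_{s\ge1}r_s/P_s<\infty$. Up to null sets,
\begin{enumerate}
    \item[(i)] $V_t<P_t$ where $\Pr(\Omega^*\mid\cF_t)>0$, and $V_t=P_t$ elsewhere;
    \item[(ii)] $V_t/P_t\to0$ on $\Omega^*$.
\end{enumerate}
\end{prop}

\section{Examples}

In both examples $A_{Xt}=1$, and the filtration is generated by the shocks.

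\subsection{Random productivity growth}

This example shows what is gained by replacing \eqref{eq:mean} with \eqref{eq:path}. Let $F$ have constant elasticity $\sigma\in(1,\infty)$, so that $r_t/P_t$ is a constant multiple of $a_t^{1/\sigma-1}$. Let $\log a_t$ be a random walk from $0$ with independent $N(\mu,v^2)$ increments, $v>0$. The lognormal moment formula shows that \eqref{eq:mean} holds exactly when
\begin{equation*}
    \mu>(1-1/\sigma)v^2/2.
\end{equation*}
By the strong law of large numbers, \eqref{eq:path} holds for every $\mu>0$. If $\mu\le0$, then almost surely $a_t\le1$ infinitely often, so $\Pr(\Omega^*)=0$ and $P_t=V_t$ by Proposition \ref{prop:iff}. Land is therefore overvalued if and only if $\mu>0$, whatever the volatility.

\subsection{Why the expectation is taken last}\label{subsec:last}

The original proof uses the bound $V_t\le w_t\E_t\sum_{s>t}r_s/w_s$. The proof of Lemma A.4 in \citet{HT} then asserts that the expectation on the right tends to zero, by applying the power bound inside it once $a_s$ stays above a threshold. However, the date from which $a_s$ stays above the threshold is random, and agents may never know that it has arrived.

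The assertion can indeed fail. Take $F(H,X)=(\sqrt H+\sqrt X)^2$, so that $\phi(k)=\sqrt k$ and $\sigma_F=2$, and take $\sigma=3/2$. Let $a_t=8^tU_t^2$, where the $U_t$ are independent and uniform on $(0,1)$. Then
\begin{equation*}
    \E_0\sum_{t=1}^\infty a_t^{1/\sigma-1}=\sum_{t=1}^\infty 2^{-t}\E\bigl[U_t^{-2/3}\bigr]=3,
\end{equation*}
so all the original hypotheses hold. Yet $r_s/w_s=8^{-s/2}/U_s$, so $\E_t\sum_{s>t}r_s/w_s=\infty$ at every date. Theorem \ref{thm:main} and Proposition \ref{prop:iff}(ii) show that the original theorem and the statement of Lemma A.4 are true nonetheless.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:eq}}

Profit is concave, so firms demand $H=X=1$ exactly when $w_t$ and $r_t$ are the marginal products in \eqref{eq:prices}. After substituting the budget constraints, \eqref{eq:U} equals $(1-\beta)\log(w_t-P_tx_t)+\beta\log x_t$ plus a term that does not depend on $x_t$. The unique optimum is $x_t=\beta w_t/P_t$, so the land market clears exactly when $P_t=\beta w_t$. Then $c_t^y=(1-\beta)w_t$ and $c_t^o=P_t+r_t$. Their sum $w_t+r_t$ equals output by Euler's theorem. Finally,
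\begin{equation*}
    m_{t\to t+1}=\frac{\beta c_t^y}{(1-\beta)c_{t+1}^o}=\frac{P_t}{P_{t+1}+r_{t+1}}. \tag*{\qedsymbol}
\end{equation*}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof_main}

Fix $t$ and a path on which the series \eqref{eq:path} converges. Its terms tend to zero, so $a_s\ge K$ for all large $s$. On $[K,\infty)$ the function $k^{-1/\sigma}\phi(k)$ has elasticity $1/\sigma_F(k,1)-1/\sigma\le0$, so it is at most its value $C$ at $K$. By \eqref{eq:yield}, $r_s/P_s\le(C/\beta)a_s^{1/\sigma-1}$ for all large $s$. Hence there is $N>t$ with $\sum_{s>N}r_s/P_s<1$.

By \eqref{eq:m}, $\pi_sr_s=\pi_{s-1}P_{s-1}-\pi_sP_s$. In particular, $\pi_sP_s$ is decreasing. Telescoping up to $N$, and using $\pi_s\le\pi_NP_N/P_s$ after $N$, we get
\begin{equation}
    \sum_{s>t}\pi_sr_s\le(\pi_tP_t-\pi_NP_N)+\pi_NP_N\sum_{s>N}\frac{r_s}{P_s}<\pi_tP_t. \label{eq:key}
\end{equation}
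This is \eqref{eq:expost}, in which $N$ no longer appears. Conditional expectation preserves an almost sure strict inequality against the finite $\cF_t$-measurable bound $\pi_tP_t$, so \eqref{eq:V} gives $V_t<P_t$ almost surely. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:iff}}

Let $q_t:=\pi_tP_t/P_0\in(0,1]$, which decreases to a limit $q_\infty\ge0$. Telescoping gives $\sum_{s>t}\pi_sr_s=P_0(q_t-q_\infty)$, and so
\begin{equation}
    1-\frac{V_t}{P_t}=\frac{\E_t[q_\infty]}{q_t}. \label{eq:share}
\end{equation}
On $\Omega^*$, inequality \eqref{eq:key} applies and shows that $q_\infty>0$. Conversely,
\begin{equation*}
    1\ge\sum_{s\ge1}(q_{s-1}-q_s)=\sum_{s\ge1}q_s\frac{r_s}{P_s}\ge\sum_{s\ge1}q_\infty\frac{r_s}{P_s},
\end{equation*}
so $q_\infty=0$ off $\Omega^*$. Thus $\Omega^*=\{q_\infty>0\}$. Up to a null set, $\E_t[q_\infty]$ is therefore positive exactly where $\Pr(\Omega^*\mid\cF_t)$ is, and \eqref{eq:share} gives (i).

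L\'evy's upward theorem states that $\E_t[Z]\to Z$ almost surely if $Z$ is integrable and measurable with respect to the $\sigma$-algebra generated by $\bigcup_t\cF_t$ \citep[\S14.2]{Williams}. Taking $Z=q_\infty$, the right side of \eqref{eq:share} tends to $1$ almost surely on $\Omega^*$, which is (ii). \hfill\qedsymbol

\end{document}
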